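\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{prob}{Reduced Problem}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\En}{\mathcal E}
\newcommand{\p}{\varphi}
\newcommand{\pt}{\widetilde\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf 1}
\newcommand{\Bb}{\overline B}
\newcommand{\norm}[1]{\left|#1\right|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\avg}{\operatorname*{avg}}
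\newcommand{\step}[1]{\par\vspace{1em}\noindent{\bf Step #1.}}

\title[Harmonic Maps]{Harmonic Maps with Arbitrary Prescribed
Singularities on Unbounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be a closed polar subset of $\R^n$, $n\geq3$, for instance an
unbounded closed submanifold of codimension at least $2$, and let $\X$ be
any Hadamard manifold. We prove that every harmonic map into $\X$ defined
on a deleted neighborhood of $\Sigma$ is, near $\Sigma$, arbitrarily close
to a harmonic map $\p\colon\R^n\sm\Sigma\to\X$. No approximate solution at
infinity is assumed, and the singularities are unrestricted. The same proof
gives a Runge theorem for harmonic maps. When the singularities are
dominated by the potential of a measure $\mu$ of moderate growth, we also
find solutions with $\norm{d\p(x)}\leq C_n\int\norm{x-y}^{1-n}d\mu(y)$.
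This yields solutions of the reduced Einstein/Abelian-Yang-Mills Equations
with infinitely many horizons.
\end{abstract}

\maketitle

\section{Introduction}

A stationary and axially symmetric configuration of black holes, coupled to
$k$ Abelian gauge fields, is described by a harmonic map from
$\R^3\sm\Sigma$ into the complex hyperbolic space $\Hyp^{k+1}_\C$. The set
$\Sigma$ is what remains of the symmetry axis once the horizons are deleted,
and the map diverges in a specified way along each of its components. This
leads to a general question. Given a thin closed set $\Sigma\subset\R^n$ and
a singular harmonic map defined only near $\Sigma$, is there a harmonic map
on all of $\R^n\sm\Sigma$ with the same singularities?

Weinstein studied this question when $\Sigma$ is a submanifold of
codimension at least two with finitely many components, the target is a
real, complex, or quaternionic hyperbolic space, and the datum $\p_j$ near
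each component $\Sigma_j$ takes its values in a geodesic. He treated bounded
domains in~\cite{W95}. In~\cite{W96} he treated $\R^n$, assuming that a
global harmonic map with the right behavior along the unbounded components
was available. In~\cite{W} he noted that the existence of such a map was not
known in general, and showed that it suffices to have a map $\pt$ which
equals $\p_j$ near $\Sigma_j$ and whose tension is $O(r^{-3})$. Approximate
solutions of this kind are now called model maps.

That theorem has since been extended to targets of pinched negative
curvature, to noncompact symmetric spaces of rank two, and to
$SL(m,\R)/SO(m)$, and the decay has been relaxed to $O(r^{-2-\epsilon})$, or
to the existence of a barrier tending to zero at infinity;
see~\cite{W96b,KWY,KKRW} and~\cite[Theorem~1]{W19}. It underlies recent work
on gravitational instantons~\cite{LS,KL} and on black hole
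uniqueness~\cite{HKWX}. In all these versions a global model map is part of
the hypothesis, and it has to be built separately in each application, using
the special geometry of the data.

In this paper we remove that hypothesis: a harmonic map with the prescribed
singularities always exists. The target may be any Hadamard manifold,
$\Sigma$ may be any closed polar set, and the datum may be any map whose
tension is locally bounded. It need not take values in a geodesic, and
neither its rate of blow-up nor its growth at infinity is restricted. The
solution can be taken uniformly as close as we please to the datum near
$\Sigma$; see the Main Theorem in Section~\ref{sec:results}. Thus harmonic
maps obey a theorem of Mittag-Leffler type. They also obey one of Runge
type: for example, a harmonic map defined near a closed ball is a uniform
limit on that ball of harmonic maps defined on all of $\R^n$. As
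in~\cite{W}, we take $n\geq3$.

For harmonic functions such approximation theorems are classical,
see~\cite{GGO,AGo}. They are proved by pushing poles to infinity, which
depends on superposition. Our substitute is to concentrate the tension of a
map in tiny balls, and to make the map take values in a single geodesic on
each ball and on a thin tube leading away from it. Since curves have zero
capacity, this creates an error which is small in $L^1$. Inside the tubes
the equation is linear, and the tension can be pushed out along them. Runge
theorems for other nonlinear equations, also proved by making many
modifications at a small scale, are due to Donaldson~\cite{Do} for
instantons and to Gournay~\cite{Go} for pseudo-holomorphic curves. We know of
no earlier one for harmonic maps from $\R^n$, $n\geq 3$, into a curved
Hadamard manifold.

Solutions obtained in this generality cannot be unique, and we do not
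control their growth away from the set of approximation. We therefore prove
a second result, again with no model map. If the strength of the
singularities is bounded by a measure $\mu$ with
$\int(1+r)^{1-n}d\mu<\infty$, then there is a solution which obeys the
gradient bound of the linear theory, with a constant depending only on $n$.
As a corollary, we solve the reduced Einstein/Abelian-Yang-Mills Equations
for any locally finite arrangement of infinitely many horizons; for periodic
arrangements compare~\cite{OP}. We make no claim about the regularity of the
resulting spacetimes at the axis, where conical singularities are to be
expected.

Section~\ref{sec:prelim} contains the definitions and the standard facts
that we use. The results are stated and proved in
Section~\ref{sec:results}.

\section{Set-Up and Preliminaries} \label{sec:prelim}

Throughout, $n\geq3$ and $r=\norm x$. We write $B_R(x)$ for open balls in
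$\R^n$, $B_R=B_R(0)$, $2B$ for the concentric double of a ball $B$, and
$\avg$ for mean values. Let $G(x)=c_n\norm x^{2-n}$ be the fundamental
solution of $-\Delta$. For a positive measure or a nonnegative function
$\mu$, put
\[
  G\mu(x)=\int G(x-y)\,d\mu(y),\qquad
  I\mu(x)=\int\norm{x-y}^{1-n}\,d\mu(y).
\]

The letter $\Sigma$ always denotes a closed polar subset of $\R^n$, that is,
a closed set of zero Newtonian capacity. It may be empty. Closed subsets of
smooth submanifolds of codimension at least two are polar, and so are
polygonal arcs. A function defined off $\Sigma$ is called {\em locally
bounded in\/} an open set $\Omega$ if it is bounded on $K\sm\Sigma$ for every
compact $K\subset\Omega$. Note that $K$ is allowed to meet $\Sigma$. We will
use the following facts, see~\cite[Chapter~5]{AGa}.
\begin{itemize}
\item[(P)] The $(n-1)$-dimensional Hausdorff measure of $\Sigma$ is zero. If
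$\Omega$ is open and connected, so is $\Omega\sm\Sigma$. A subharmonic
function on $\Omega\sm\Sigma$ which is locally bounded above in $\Omega$
extends to a subharmonic function on $\Omega$.
\end{itemize}

Let $\X$ be a {\em Hadamard manifold\/}: a complete simply connected
Riemannian manifold of nonpositive sectional curvature. Geodesics are
complete and have unit speed. Normal coordinates at any point of $\X$ are
global, and in them the {\em tension\/} of a smooth map $\p$ is
\begin{equation} \label{eq:tension}
  \tau(\p)=\Delta\p+\sum_{i=1}^n\Gamma(\p)(\D_i\p,\D_i\p),
\end{equation}
where $\Gamma$ is formed from the Christoffel symbols, and $\Gamma(0)=0$.
The map is {\em harmonic\/} if $\tau(\p)=0$. If $\gamma$ is a geodesic and
$u$ a function, then
\begin{equation} \label{eq:geodesic}
  \norm{\tau(\gamma\circ u)}=\norm{\Delta u}.
\end{equation}
We need three standard consequences of the curvature assumption.
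\begin{itemize}
\item[(H1)] For smooth maps $\p,\p'$ we have, in the sense of distributions,
\[
  \Delta\dist(\p,\p')\geq-\norm{\tau(\p)}-\norm{\tau(\p')}.
\]
Indeed $(\delta^2+\dist^2)^{1/2}$ is smooth and convex on $\X\times\X$, with
partial gradients of length at most $1$, and one lets $\delta\to0$;
see~\cite{SY} and~\cite[Lemma~1]{W}.
\item[(H2)] If $\p$ is harmonic, then $\norm{d\p}^2$ is subharmonic, by
Bochner's formula. A sequence of harmonic maps which is uniformly bounded on
each compact subset of an open set has a subsequence converging there, locally
with all derivatives, to a harmonic map. This follows from Cheng's gradient
estimate~\cite{Ch} and elliptic regularity.
\item[(H3)] On a bounded open set with smooth boundary, every continuous map
of the boundary into $\X$ has a unique continuous extension which is
harmonic inside. See~\cite{Ha,HKW} for smooth data; continuous data follow
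by uniform approximation, using (H1) and (H2).
\end{itemize}

\begin{defn}
A {\em local model\/} is a smooth map $\psi\colon\R^n\sm\Sigma\to\X$ such
that $\norm{\tau(\psi)}$ is locally bounded in $\R^n$. We set
$\norm{\tau(\psi)}=0$ on $\Sigma$. A local model is a {\em model map\/} if
\begin{equation} \label{eq:model}
  \int_{\R^n}(1+r)^{2-n}\norm{\tau(\psi)}<\infty.
\end{equation}
\end{defn}

For a local model, \eqref{eq:model} holds as soon as $G\norm{\tau(\psi)}$ is
finite at one point, and this potential is then finite and continuous
everywhere. A local model is subject to no condition at infinity, and is
merely a way of recording data.

\begin{ex} \label{ex:local}
Let $N$ be an open neighborhood of a closed set $E\supset\Sigma$, and let
$\p_0\colon N\sm\Sigma\to\X$ be harmonic. Take $o\in\X$ and a smooth function
$\chi$ which equals $1$ near $E$ and has support in $N$. Then
$\exp_o(\chi\exp_o^{-1}\p_0)$, extended by $o$, is a local model equal to
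$\p_0$ near $E$. The components $\Sigma_j$ of a closed submanifold have
pairwise disjoint neighborhoods, so this applies to any collection of
harmonic maps $\p_j$ given near the $\Sigma_j$.
\end{ex}

The first two notions below are those of~\cite{W}.

\begin{defn}
Two maps $\p,\p'\colon\R^n\sm\Sigma\to\X$ are {\em asymptotic near\/}
$\Sigma'\subset\Sigma$ if $\dist(\p,\p')$ is bounded on a neighborhood of
$\Sigma'$, and {\em asymptotic at infinity\/} if it tends to $0$ as
$r\to\infty$. They are {\em locally asymptotic\/} if $\dist(\p,\p')$ is
locally bounded in $\R^n$, and {\em asymptotic in the mean\/} if
$\avg_{B_R}\dist(\p,\p')\to0$ as $R\to\infty$.
\end{defn}

The sets on which we approximate are the usual ones of function theory, in
the formulation of~\cite{RR}.

\begin{defn}
A closed set $E\subset\R^n$ is an {\em Arakelian set\/} if $\R^n\sm E$ has no
bounded component and, for each $R>0$, the union of the bounded components of
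$\R^n\sm(E\cup\Bb_R)$ is bounded.
\end{defn}

Compact sets with connected complement are Arakelian. By (P), so is every
closed polar set.

\begin{defn}
Let $\mu$ be a locally finite positive measure carried by $\Sigma$. A map
$\psi\colon\R^n\sm\Sigma\to\X$ has {\em charge at most $\mu$\/} if, for every
ball $B$, the function $\dist(\psi,o)-G(\mu|_B)$ is locally bounded above in
$B$.
\end{defn}

This does not depend on $o\in\X$. It is a local condition, because
$G(\mu|_B)$ and $G(\mu|_{B'})$ differ by a harmonic function on $B\cap B'$.

\begin{ex} \label{ex:charge}
The data of~\cite{W} have the form $\p_j=\gamma_j\circ u_j$, where $u_j$ is
harmonic off $\Sigma$ and tends to $+\infty$ at $\Sigma_j$. Near $\Sigma_j$
the function $u_j$ is superharmonic, and $\mu_j=-\Delta u_j$ is a measure on
$\Sigma_j$. By the Riesz decomposition theorem, the local model of
Example~\ref{ex:local} has charge at most $\sum\mu_j$.
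\end{ex}

We finally extend the Reduced Problem of~\cite{W} to infinitely many
horizons. The condition of asymptotic flatness is then dropped.

\begin{prob}
Let $\Sigma$ be the union of a locally finite family of disjoint closed
intervals $\Sigma_j$, of positive length, on the $z$-axis of $\R^3$, and let
$\rho$ be the distance to that axis. Let $\mu$ be $2\pi$ times arc length on
$\Sigma$, fix $x_0$ off the axis, and put
\[
  u_0(x)=\int\bigl(G(x-y)-G(x_0-y)\bigr)\,d\mu(y),
\]
so that $u_0=-\log\rho+O(1)$ near interior points of each $\Sigma_j$. Given
geodesics $\gamma_j$ of $\Hyp^{k+1}_\C$, find an axially symmetric harmonic
map $\p\colon\R^3\sm\Sigma\to\Hyp^{k+1}_\C$ such that
$\dist(\p,\gamma_j\circ u_0)$ is bounded near every point of $\Sigma_j$.
\end{prob}

In the physical problem the $\gamma_j$ issue from one ideal point, and their
other endpoints determine the angular momenta and electromagnetic charges of
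the horizons. For the passage from $\p$ to a spacetime, we refer
to~\cite[Section~2]{W}.

\section{Results and Proofs} \label{sec:results}

\begin{mainthm}
Let $\X$ be a Hadamard manifold, let $\Sigma\subset\R^n$, $n\geq3$, be a
closed polar set, and let $\psi\colon\R^n\sm\Sigma\to\X$ be any local model.
\begin{itemize}
\item[(a)] For every $\eps>0$ there is a harmonic map
$\p\colon\R^n\sm\Sigma\to\X$ such that
\begin{equation} \label{eq:close}
  \dist(\p,\psi)<\eps\,(1+r)^{2-n}
\end{equation}
on $N\sm\Sigma$, for some neighborhood $N$ of $\Sigma$. More generally, if
$E\supset\Sigma$ is an Arakelian set on which $\tau(\psi)=0$ almost
everywhere with respect to Lebesgue measure on $\R^n$, then $\p$ can be chosen
so that $N$ is a neighborhood of $E$.
\item[(b)] If $\psi$ is a model map, then exactly one harmonic map $\p$ is
both locally asymptotic and asymptotic in the mean to $\psi$. It satisfies
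\begin{equation} \label{eq:potential}
  \dist(\p,\psi)\leq G\norm{\tau(\psi)}.
\end{equation}
If $\norm{\tau(\psi)}\leq f(r)$, where $f$ is bounded and
$\int_0^\infty tf(t)\,dt<\infty$, then $\psi$ is a model map, and $\p$ is
asymptotic to $\psi$ near $\Sigma$ and at infinity.
\end{itemize}
\end{mainthm}

Part (a) is the new result. Part (b) contains the Main Theorem of~\cite{W},
where $f(t)=c(1+t^2)^{-3/2}$, but it requires only a small change in known
arguments, see Step~4. Combining (a) with Example~\ref{ex:local}, first with
$E=\Sigma$ and then with $\Sigma=\emptyset$, we get two corollaries.

\begin{cor}
Let $\Sigma$ be a closed smooth submanifold of $\R^n$ of codimension at least
two, with finitely or infinitely many components $\Sigma_j$. For each $j$,
let $\p_j$ be any harmonic map into $\X$ defined on a deleted neighborhood of
$\Sigma_j$. Then there is a harmonic map $\p\colon\R^n\sm\Sigma\to\X$ which
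is asymptotic to $\p_j$ near $\Sigma_j$ for every $j$.
\end{cor}

\begin{cor}
A harmonic map into $\X$ defined near an Arakelian set $E\subset\R^n$ is a
uniform limit on $E$ of harmonic maps $\R^n\to\X$.
\end{cor}

Our second result provides solutions of controlled growth.

\begin{thm} \label{thm:growth}
Let $\psi\colon\R^n\sm\Sigma\to\X$ be a local model with charge at most
$\mu$, where $\int(1+r)^{1-n}\,d\mu<\infty$. For any $x_0\notin\Sigma$ and
$o\in\X$ there is a harmonic map $\p\colon\R^n\sm\Sigma\to\X$, locally
asymptotic to $\psi$, such that $\p(x_0)=o$ and
\begin{gather}
  \norm{d\p}\leq C\,I\mu, \label{eq:grad}\\
  \avg_{\D B_t(x_0)}\dist(\p,o)\leq
  C\int\frac{\min(t,\norm{y-x_0})}{\norm{y-x_0}^{n-1}}\,d\mu(y)
  \qquad(t>0), \label{eq:growth}
\end{gather}
where $C$ depends only on $n$. If $\Sigma$, $\mu$ and $\psi$ are invariant
under a closed subgroup of $O(n)$, then $\p$ can be chosen invariant.
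\end{thm}

The right side of~\eqref{eq:growth} is $o(t)$ as $t\to\infty$, and it is
$O(\log t)$ if $\mu(B_t)=O(t^{n-2})$. In the Reduced Problem
$I\mu\leq2\pi^2/\rho$, and Examples~\ref{ex:local} and~\ref{ex:charge} supply
an axially symmetric local model. Hence:

\begin{cor}
The Reduced Problem has a solution for every choice of the intervals
$\Sigma_j$ and the geodesics $\gamma_j$. There is a solution with
$\norm{d\p}\leq C/\rho$, where $C$ is an absolute constant.
\end{cor}

\noindent{\em Proof of the Main Theorem.}
There are four steps:
\begin{description}
\item[Step 1] up to an error small in $L^1$, the tension in a small ball can
be concentrated in a much smaller ball which is mapped into a geodesic.
\item[Step 2] up to an error small in $L^1$, the tension on a compact set can
be moved beyond any given sphere.
\item[Step 3] there is a model map $\pt$ equal to $\psi$ near $E$, for which
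$G\norm{\tau(\pt)}$ is small on $E$.
\item[Step 4] every model map can be corrected to a harmonic map
satisfying~\eqref{eq:potential}.
\end{description}

\step{1}
The function $w$ in the next proof resembles the correctors used in the
homogenization of perforated domains~\cite{CM}.

\begin{lemma} \label{lemma:concentrate}
Let $\psi$ be a smooth map into $\X$ defined near $x_0$, and let $\eta>0$.
For all sufficiently small $\delta$ there are a smooth map $\psi'$ on
$B=B_\delta(x_0)$, equal to $\psi$ outside a compact subset of $B$, a ball
$D=B_s(x_0)$ with $3s<\delta$, and a geodesic $\gamma$, such that
\[
  \psi'(2D)\subset\gamma(\R),\qquad
  \int_{B\sm D}\norm{\tau(\psi')}\leq\eta\norm B.
\]
\end{lemma}

\begin{proof}
Take $x_0=0$, and use normal coordinates at $\psi(0)$, so that $\psi$ is
vector valued and $\psi(0)=0$. Let $a=\Delta\psi(0)$. Fix a radial function
$\beta\in C_0^\infty(B_1)$ with $0\leq\beta\leq1$ and
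$\norm a\avg_{B_1}(1-\beta)\leq\eta/4$. Put $s=\delta^\kappa$, where
$n/(n-1)<\kappa<n/(n-2)$. As $\delta\to0$,
\begin{equation} \label{eq:scales}
  s=o(\delta),\qquad s^{n-1}=o(\delta^n),\qquad \delta^ns^{2-n}\to0.
\end{equation}
The function
\[
  F(x)=(\delta/s)^n\beta(x/s)-\beta(x/\delta)
\]
is radial and has integral zero. By Newton's theorem, $w=-G*F$ therefore has
compact support in $B$. We have $\Delta w=F$, and
\[
  \sup\norm w\leq C\delta^ns^{2-n}=o(1),\qquad
  \int\norm{\nabla w}^2=-\int wF\leq2\norm B\sup\norm w=o(\delta^n).
\]
Let $\zeta$ be smooth, with $0\leq\zeta\leq1$, $\zeta=0$ on $B_{2s}$,
$\zeta=1$ off $B_{3s}$, and $\norm{\nabla^i\zeta}\leq Cs^{-i}$ for $i=1,2$.
Define
\[
  \psi'=\zeta\psi+w\,a.
\]
On $2D$ we have $\psi'=wa$, which lies on a line through the origin, hence on
a geodesic. On $B\sm D$ we have $\Delta w=-\beta(x/\delta)$, so
\eqref{eq:tension} gives
\[
  \tau(\psi')=\bigl(1-\beta(x/\delta)\bigr)a+(\Delta\psi-a)
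  +\Delta\bigl((\zeta-1)\psi\bigr)
  +\sum_i\Gamma(\psi')(\D_i\psi',\D_i\psi').
\]
We integrate the Euclidean norms of the four terms. The first contributes at
most $\eta\norm B/4$, and the second $O(\delta^{n+1})$. Since
$\norm\psi\leq Cs$ on $B_{3s}$, the third contributes $O(s^{n-1})$. For the
same reason $\nabla(\zeta\psi)$ is bounded independently of $\delta$, whence
$\int_B\norm{\nabla\psi'}^2=O(\delta^n)$. As $\sup_B\norm{\psi'}\to0$ and
$\Gamma(0)=0$, the fourth term contributes $o(\delta^n)$. For small $\delta$
the Riemannian norm along $\psi'(B)$ is at most twice the Euclidean one, and
the lemma follows from~\eqref{eq:scales}.
\end{proof}

\step{2}
We need two more lemmas. The first says that a map can be made constant along
an arc at little cost. The cut-off functions are of a type familiar from
capacity theory, compare~\cite{BMP}.

\begin{lemma} \label{lemma:flatten}
Let $A$ be a compact polygonal arc in an open set $O\subset\R^n$, let
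$\psi\colon O\to\X$ be smooth, and let $p\in\X$ and $\eta>0$. There is
$\zeta\in C_0^\infty(O)$, with $0\leq\zeta\leq1$ and $\zeta=1$ near $A$, such
that $\psi'=\exp_p\bigl((1-\zeta)\exp_p^{-1}\psi\bigr)$ satisfies
\[
  \int_{\supp\zeta}\norm{\tau(\psi')}<\eta.
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the length of $A$, and $V$ the potential of arc length on $A$.
Then $V$ is harmonic off $A$ and tends to $0$ at infinity. Because $n\geq3$,
it tends to $+\infty$ at $A$. Fix a smooth $\theta\colon\R\to[0,1]$ which is
$0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Let $\zeta=\theta(V/T)$, with
$\zeta=1$ on $A$. As $T\to\infty$, the support of $\zeta$ shrinks to $A$, and
so its measure tends to $0$.

By Gauss's theorem, $\int_{\{V=t\}}\norm{\nabla V}=\ell$ for each regular
value $t>0$. The coarea formula gives
$\int_{\{T<V<2T\}}\norm{\nabla V}^2=T\ell$. Since
$\Delta\zeta=T^{-2}\theta''(V/T)\norm{\nabla V}^2$ off $A$, it follows that
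\[
  \int\bigl(\norm{\Delta\zeta}+\norm{\nabla\zeta}^2\bigr)\leq C\ell/T.
\]
In normal coordinates at $p$ we have $\psi'=(1-\zeta)\psi$, and near $A$ this
stays in a compact set independent of $T$. Hence~\eqref{eq:tension} gives
$\norm{\tau(\psi')}\leq C(1+\norm{\Delta\zeta}+\norm{\nabla\zeta}^2)$ on
$\supp\zeta$, with $C$ independent of large $T$. It remains to take $T$ large.
\end{proof}

The second lemma is the duality argument of Lax and Malgrange~\cite{La,Ma}.

\begin{lemma} \label{lemma:linear}
Let $W\subset\R^n$ be open and connected, and let $W'\subset W$ be open and
nonempty. Given $f\in C_0^\infty(W)$ and $\eta>0$, there is
$v\in C_0^\infty(W)$ such that $\norm{f+\Delta v}<\eta$ on $W\sm W'$.
\end{lemma}

\begin{proof}
Consider a finite signed measure on $W$ which annihilates the space
$\Delta C_0^\infty(W)+C_0^\infty(W')$. By Weyl's lemma it is given by a
harmonic function. This function vanishes on $W'$, hence on $W$. By the
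Hahn--Banach theorem, $-f$ is a uniform limit of elements of that space.
\end{proof}

\begin{prop} \label{prop:sweep}
Let $\Omega\subset\R^n$ be an open set with no bounded component, let
$\psi\colon\Omega\to\X$ be smooth, and let $K\subset\Omega$ be compact. Let
$\omega\geq0$ be a measurable function which is bounded on compact subsets of
$\Omega$, and let $R,\eta>0$. Then there are a smooth map
$\psi'\colon\Omega\to\X$, equal to $\psi$ outside a compact subset of
$\Omega$, and a bounded measurable function $e\geq0$ with compact support in
$\Omega$, such that $\int\omega e<\eta$ and
\begin{equation} \label{eq:sweep}
  \norm{\tau(\psi')}\leq\one_{\Omega\sm K}\norm{\tau(\psi)}+e
  \qquad\text{on $\Omega\cap B_R$}.
\end{equation}
\end{prop}

\begin{proof}
We modify $\psi$ three times.

Let $L\subset\Omega$ be a compact neighborhood of $K$, and let $\eta_1>0$.
Consider the closed balls in $L$, centered on $K$, for which the conclusion of
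Lemma~\ref{lemma:concentrate} holds with $\eta_1$ in place of $\eta$. By
Vitali's covering theorem, finitely many disjoint ones, $\Bb^1,\dots,\Bb^l$,
cover $K$ up to a set of measure less than $\eta_1$. Applying the lemma in
each, we get a smooth map $\psi_1$, balls $D_i$ with
$\overline{2D_i}\subset B^i$, and geodesics $\gamma_i$ with
$\psi_1(2D_i)\subset\gamma_i(\R)$. Put $D=\bigcup D_i$. Let $e_1$ equal
$\norm{\tau(\psi_1)}$ on $(K\cup\bigcup B^i)\sm D$, and $0$ elsewhere. Then
\[
  \norm{\tau(\psi_1)}\leq\one_{\Omega\sm K}\norm{\tau(\psi)}+e_1
  \quad\text{on $\Omega\sm D$},
\]
and $\int e_1\leq\eta_1\bigl(\norm L+\sup_K\norm{\tau(\psi)}\bigr)$. Since
$e_1$ is supported in $L$, we can choose $\eta_1$ so that
$\int\omega e_1<\eta/3$.

Next, join the center of each $D_i$ to a point outside $\Bb_R$ by a polygonal
arc $A_i\subset\Omega$, in such a way that the compact sets
$\overline{2D_i}\cup A_i$ are pairwise disjoint. This can be done for one $i$
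at a time. Indeed, the component of $\Omega$ containing $D_i$ is unbounded. It
stays connected when the disjoint closed balls $\overline{2D_j}$, $j\ne i$,
are removed, and by (P) also when the arcs already chosen are removed. Take
pairwise disjoint open neighborhoods $O_i\subset\subset\Omega$ of the sets
$\overline{2D_i}\cup A_i$. Apply Lemma~\ref{lemma:flatten} to $\psi_1$ in each
$O_i$, with $A=A_i$ and $p=\gamma_i(0)$, and call the result $\psi_2$. Let
$e_2$ equal $\norm{\tau(\psi_2)}$ on the supports of the cut-off functions,
and $0$ elsewhere. We can arrange that $\int\omega e_2<\eta/3$, and we have
\begin{equation} \label{eq:second}
  \norm{\tau(\psi_2)}\leq\one_{\Omega\sm K}\norm{\tau(\psi)}+e_1+e_2
  \quad\text{on $\Omega\sm D$}.
\end{equation}

Contraction toward $\gamma_i(0)$ preserves $\gamma_i(\R)$, so $\psi_2$ still
maps $2D_i$ into $\gamma_i(\R)$. Moreover $\psi_2=\gamma_i(0)$ near $A_i$.
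Thus there is a connected open set $W_i\subset O_i$, containing
$2D_i\cup A_i$, on which $\psi_2=\gamma_i\circ u_i$ for a smooth function
$u_i$. Choose $\theta_i\in C_0^\infty(W_i)$ with $0\leq\theta_i\leq1$ and
$\theta_i=1$ on $D_i$. Given $\eta_3>0$, Lemma~\ref{lemma:linear} with
$W'=W_i\sm\Bb_R$ provides $v_i\in C_0^\infty(W_i)$ such that
\[
  \norm{\theta_i\Delta u_i+\Delta v_i}<\eta_3\quad\text{on $W_i\cap B_R$}.
\]
Define $\psi'=\gamma_i\circ(u_i+v_i)$ on $W_i$, and $\psi'=\psi_2$ elsewhere.
The functions $v_i$ may be very large, but \eqref{eq:geodesic} holds
regardless of their size. It gives
\[
  \norm{\tau(\psi')}\leq(1-\theta_i)\norm{\tau(\psi_2)}+\eta_3
  \quad\text{on $W_i\cap B_R$}.
\]
Let $e_3=\eta_3\one_{\bigcup W_i}$, with $\eta_3$ so small that
$\int\omega e_3<\eta/3$. Then
$\norm{\tau(\psi')}\leq\one_{\Omega\sm D}\norm{\tau(\psi_2)}+e_3$ on
$\Omega\cap B_R$. With~\eqref{eq:second}, this proves~\eqref{eq:sweep} for
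$e=e_1+e_2+e_3$.
\end{proof}

\step{3}
Let $\psi$, $E$ and $\eps$ be as in (a). The choice $E=\Sigma$ is always
allowed, since $\Sigma$ is Arakelian and has measure zero. We may assume that
$E$ is not empty. We claim that there is a model map $\pt$, equal to $\psi$
near $E$, with
\begin{equation} \label{eq:small}
  G\norm{\tau(\pt)}\leq\frac\eps2\,(1+r)^{2-n}\qquad\text{on $E$}.
\end{equation}

Let $\Omega_0=\R^n\sm E$. For $k\geq1$, let $\Omega_k$ be the union of the
unbounded components of $\R^n\sm(E\cup\Bb_k)$. Since $E$ is Arakelian, no
$\Omega_k$ has a bounded component, and there are radii
$0=R_0<R_1<\dots$, tending to infinity, with
$\{r\geq R_k\}\sm E\subset\Omega_k$. Put $S_k=\{R_k\leq r<R_{k+1}\}$ and
$\eps_k=2^{-k-3}\eps$. The weight
\[
  \omega(y)=\sup_{x\in E}\,(1+\norm x)^{n-2}\,G(x-y)
\]
is lower semicontinuous, and is bounded on compact subsets of $\Omega_0$.

We construct local models $\psi_k$, each equal to $\psi$ near $E$, starting
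from $\psi_0=\psi$. Given $\psi_k$, the function $\norm{\tau(\psi_k)}$ is
bounded on $S_k$ and vanishes almost everywhere on $E$. Choose a compact set
$K_k\subset S_k\sm E$ so large that
$e_k'=\one_{S_k\sm K_k}\norm{\tau(\psi_k)}$ satisfies
\[
  Ge_k'\leq\eps_k(1+r)^{2-n}\qquad\text{on $\R^n$}.
\]
This is possible because the potential of a subset of $B_{R_{k+1}}$ of measure
$m$ is at most $Cm^{2/n}$ everywhere, and at most $Cmr^{2-n}$ for
$r\geq2R_{k+1}$. Now apply Proposition~\ref{prop:sweep} to $\psi_k$ on
$\Omega_k$, with $K=K_k$, $R=R_{k+1}$ and $\eta=\eps_k$. Extending the result
by $\psi_k$, we obtain a local model $\psi_{k+1}$ and a function $e_k$. By the
choice of $\omega$,
\[
  Ge_k\leq\eps_k(1+r)^{2-n}\qquad\text{on $E$}.
\]
By~\eqref{eq:sweep}, $\norm{\tau(\psi_{k+1})}$ is at most
$\norm{\tau(\psi_k)}+e_k$ on $B_{R_k}$, and at most $e_k'+e_k$ on $S_k$. By
induction,
\begin{equation} \label{eq:induction}
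  \norm{\tau(\psi_{k+1})}\leq\sum_{i=0}^k(e_i+e_i')
  \qquad\text{on $B_{R_{k+1}}$}.
\end{equation}

The maps $\psi_{k+1}$ and $\psi_k$ differ only on a compact subset of
$\Omega_k$. These compact sets miss $E$ and form a locally finite family.
Therefore the sequence $\psi_k$ is eventually constant on each bounded set,
and its limit $\pt$ is a local model equal to $\psi$ near $E$.
By~\eqref{eq:induction}, $\norm{\tau(\pt)}\leq\sum_i(e_i+e_i')$ everywhere.
Since $\sum2\eps_i=\eps/2$, we obtain~\eqref{eq:small}. In particular
$G\norm{\tau(\pt)}$ is finite at a point, so $\pt$ is a model map.

\step{4}
We prove (b) by Weinstein's exhaustion argument~\cite{W96b,W19}, using (H2) in
place of his estimates in special coordinates on the target. For maps without
singularities, conditions on the potential of the tension go back
to~\cite{DW,CL}.

Let $\psi$ be a model map, and let $\nu=G\norm{\tau(\psi)}$. Exhaust
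$\R^n\sm\Sigma$ by an increasing sequence of open sets
$M_k\subset\subset\R^n\sm\Sigma$ with smooth boundary. Let $\p_k$ be the
harmonic map on $M_k$ which equals $\psi$ on $\D M_k$. By (H1),
$\dist(\p_k,\psi)-\nu$ is subharmonic in $M_k$. It is nonpositive on $\D M_k$,
hence in $M_k$. By (H2), a subsequence converges to a harmonic map $\p$ on
$\R^n\sm\Sigma$ which satisfies~\eqref{eq:potential}.

As $\nu$ is continuous, $\p$ is locally asymptotic to $\psi$. The mean of
$G(\cdot-y)$ over $B_R$ is at most $C(R+\norm y)^{2-n}$. Hence
$\avg_{B_R}\nu\to0$, by~\eqref{eq:model} and dominated convergence, and the
maps are asymptotic in the mean. If $\p'$ is another harmonic map with these
two properties, then by (H1) and (P), $\dist(\p,\p')$ extends to a subharmonic
function on $\R^n$ whose means over $B_R$ tend to $0$. The mean value
inequality gives $\p=\p'$. Finally, if $\norm{\tau(\psi)}\leq f(r)$, then
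\[
  \nu(x)\leq\frac1{n-2}\int_0^\infty\max(r,t)^{2-n}\,t^{n-1}f(t)\,dt.
\]
When $\int_0^\infty tf(t)\,dt<\infty$, the right side is bounded and tends to
$0$ as $r\to\infty$. This proves (b).

To prove (a), apply (b) to the map $\pt$ of Step~3. By~\eqref{eq:small} and
continuity, $G\norm{\tau(\pt)}<\eps(1+r)^{2-n}$ in a neighborhood of $E$.
Since $\pt=\psi$ near $E$, \eqref{eq:close} follows from~\eqref{eq:potential}.
\qed

\medskip

We turn to Theorem~\ref{thm:growth}, which rests on the following estimate.
It is a version for harmonic maps of the gradient potential estimates of
Mingione~\cite{Mi}, and like those it is proved by comparison on dyadic balls.
From here on, $C$ depends only on $n$.

\begin{prop} \label{prop:grad}
Let $\p\colon\R^n\sm\Sigma\to\X$ be a harmonic map with charge at most $\mu$.
For all $x\notin\Sigma$, $R>0$ and $p\in\X$,
\[
  \norm{d\p(x)}\leq C\int_{B_{2R}(x)}\frac{d\mu(y)}{\norm{x-y}^{n-1}}
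  +\frac CR\avg_{B_R(x)}\dist(\p,p).
\]
\end{prop}

The proof uses two lemmas. The first supplies the comparison maps.

\begin{lemma} \label{lemma:replace}
Let $\p$ be as in Proposition~\ref{prop:grad}. For every ball $B$ there is a
smooth harmonic map $h\colon B\to\X$ with $\dist(\p,h)\leq G(\mu|_{2B})$ on
$B\sm\Sigma$.
\end{lemma}

\begin{proof}
Let $U=G(\mu|_{2B})$. This function is harmonic off $\Sigma$ and integrable
over $\D B$, and $\dist(\p,o)-U$ is bounded above on $\Bb\sm\Sigma$. Take
smooth functions $0\leq\chi_i\leq1$ which vanish near $\Sigma$ and tend to $1$
pointwise off $\Sigma$. Let $h_i$ be the harmonic map on $B$ with boundary
values $g_i=\exp_o(\chi_i\exp_o^{-1}\p)$. By (P) and dominated convergence,
$\dist(\p,g_i)\to0$ in $L^1(\D B)$. Write $P$ for the Poisson integral of $B$.
By (H1), $\dist(h_i,o)\leq P[\dist(\p,o)]$, so a subsequence of the $h_i$
converges in $B$ to a harmonic map $h$.

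The function $\dist(\p,h_i)-U$ is subharmonic on $B\sm\Sigma$ and bounded
above, so it extends subharmonically to $B$. At each point of $\D B\sm\Sigma$,
thus at almost every point of $\D B$, its limit is at most $\dist(\p,g_i)$.
Comparing it with its Poisson integrals over smaller concentric spheres, and
using Fatou's lemma, we get $\dist(\p,h_i)-U\leq P[\dist(\p,g_i)]$. Now let
$i\to\infty$.
\end{proof}

Fix a radial function $\chi\in C_0^\infty(B_{1/2})$ with $\int\chi^2=1$. For a
smooth map $h$ on $B_t$, put
\[
  \En(h,t)=\Bigl(\int\chi(y)^2\norm{dh}^2(ty)\,dy\Bigr)^{1/2}.
\]
Then $\En(h,t)\to\norm{dh(0)}$ as $t\to0$. If $h$ is harmonic, $\En(h,t)$ is
nondecreasing in $t$, by (H2). It is essential that the coefficient of
$\En(g,t)$ in the next lemma is $1$.

\begin{lemma} \label{lemma:stable}
If $g,h\colon B_t\to\X$ are smooth and $h$ is harmonic, then
\[
  \En(h,t)\leq\En(g,t)+\frac Ct\sup_{B_{t/2}}\dist(g,h).
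\]
\end{lemma}

\begin{proof}
By scaling, take $t=1$. Let $Y=\exp_h^{-1}g$, a vector field along $h$ of
length $\dist(g,h)$. For fixed $x$, the field $\D_i\exp_h(sY)$ is a Jacobi
field in $s$, so its squared length is a convex function of $s$. Hence
$\norm{\D_ig}^2\geq\norm{\D_ih}^2+2\langle\D_ih,\nabla_iY\rangle$. Summing
over $i$ and using $\tau(h)=0$, we find
\[
  \norm{dg}^2\geq\norm{dh}^2+2\sum_i\D_i\langle\D_ih,Y\rangle.
\]
Multiply by $\chi^2$ and integrate by parts. By the Cauchy--Schwarz inequality,
\[
  \En(h,1)^2\leq\En(g,1)^2
  +4\,\|\nabla\chi\|_{L^2}\,\En(h,1)\sup_{B_{1/2}}\norm Y.
\]
For nonnegative numbers, $a^2\leq b^2+ca$ implies $a\leq b+c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grad}]
Take $x=0$, and put
\[
  t_k=2^{-k}R,\qquad U_k=G(\mu|_{B_{2t_k}}),\qquad
  m_k=t_k^{1-n}\mu(B_{2t_k}).
\]
By Fubini's theorem,
\[
  \avg_{B_{t_k}}U_k\leq Ct_km_k,\qquad
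  \sum_{k\geq0}m_k\leq C\int_{B_{2R}}\norm y^{1-n}\,d\mu(y).
\]
Let $h_k$ be given by Lemma~\ref{lemma:replace} on $B_{t_k}$. The function
$\dist(h_k,h_{k+1})$ is subharmonic on $B_{t_{k+1}}$, and is at most $2U_k$
almost everywhere there. So it is at most $Ct_km_k$ on $B_{t_{k+1}/2}$.
Lemma~\ref{lemma:stable} and the monotonicity of $\En$ give
\[
  \En(h_{k+1},t_{k+1})\leq\En(h_k,t_{k+1})+Cm_k\leq\En(h_k,t_k)+Cm_k.
\]
For large $k$ we have $U_k=0$, and hence $h_k=\p$. Therefore
$\norm{d\p(0)}\leq\En(h_0,R)+C\sum m_k$. Finally, Lemma~\ref{lemma:stable} with
$g\equiv p$ and the mean value inequality give
\[
  \En(h_0,R)\leq\frac CR\avg_{B_R}\dist(h_0,p)
  \leq\frac CR\avg_{B_R}\dist(\p,p)+Cm_0. \qedhere
\]
\end{proof}

\noindent{\em Proof of Theorem~\ref{thm:growth}.}
We first impose the singularities inside $B_R$ only, and then let
$R\to\infty$.

\step{1}
Fix $R$, and let $U=G(\mu|_{B_R})$. We construct a harmonic map
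$\p_R\colon\R^n\sm\Sigma\to\X$ and a point $q_R\in\X$ such that
\begin{equation} \label{eq:truncated}
  \p_R(x_0)=o,\qquad\dist(\p_R,q_R)\leq U,
\end{equation}
and such that $\dist(\p_R,\psi)$ is locally bounded in $B_R$.

Let $M_k\ni x_0$ be an exhaustion of $\R^n\sm\Sigma$ as above. For $q\in\X$
and $x\notin\Sigma$, let $g_q(x)$ be the point nearest to $\psi(x)$ in the
closed ball of radius $U(x)$ about $q$. It depends continuously on $(q,x)$, and
\[
  \dist(g_q,q)\leq U,\qquad\dist(g_q,\psi)=\bigl(\dist(\psi,q)-U\bigr)^+.
\]
Let $h_{k,q}$ be the harmonic map on $M_k$ with boundary values $g_q$. By (H1)
and the maximum principle, $\dist(h_{k,q},q)\leq U$ on $M_k$, and the map
$q\mapsto h_{k,q}(x_0)$ is continuous. This map of $\X$ moves no point farther
than $U(x_0)$. Its geodesic homotopy to the identity is therefore proper, so it
has degree one and is onto. Choose $q_k$ so that $h_k=h_{k,q_k}$ takes $x_0$ to
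$o$. Then $\dist(q_k,o)\leq U(x_0)$. By (H2), a subsequence of $(h_k,q_k)$
converges to a pair $(\p_R,q_R)$ satisfying~\eqref{eq:truncated}.

Let $R'<R$ and $T=\sup_{B_{R'}}\norm{\tau(\psi)}$. Since $\psi$ has charge at
most $\mu$, there is $\Lambda\geq0$ such that $\dist(\psi,q_k)\leq U+\Lambda$
on $B_{R'}\sm\Sigma$ for all $k$. Thus $\dist(h_k,\psi)$ is at most $\Lambda$
on $B_{R'}\cap\D M_k$, and at most $2U+\Lambda$ on $B_{R'}\cap M_k$. The
function
\[
  \sigma_k=\bigl(\dist(h_k,\psi)-\Lambda-1\bigr)^+
\]
vanishes near $B_{R'}\cap\D M_k$. Extended by zero, it satisfies
$\Delta\sigma_k\geq-T$ and $0\leq\sigma_k\leq2U$ on $B_{R'}$. As $U$ is locally
integrable, the mean value inequality for $\sigma_k+Tr^2/(2n)$ bounds
$\sigma_k$ on compact subsets of $B_{R'}$, independently of $k$. Hence
$\dist(\p_R,\psi)$ is locally bounded in $B_R$.

\step{2}
By~\eqref{eq:truncated}, $\p_R$ has charge at most $\mu$, and the means of
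$\dist(\p_R,q_R)$ over large balls tend to $0$. Letting the radius in
Proposition~\ref{prop:grad} tend to infinity, we see that $\p_R$
satisfies~\eqref{eq:grad}. By (P), almost every ray from $x_0$ misses $\Sigma$.
Integration along these rays gives
\[
  \avg_{\D B_t(x_0)}\dist(\p_R,o)\leq
  C\int\!\!\int_{B_t(x_0)}\norm{x-x_0}^{1-n}\norm{x-y}^{1-n}\,dx\,d\mu(y).
\]
The inner integral is at most $C\norm{y-x_0}^{2-n}$, as one sees by extending
it to $\R^n$ and scaling. It is also at most $Ct\norm{y-x_0}^{1-n}$ when
$\norm{y-x_0}\geq2t$. So $\p_R$ satisfies~\eqref{eq:growth}.

Now $\dist(\psi,o)$ is locally integrable on $\R^n$, because of the bound on
the charge. Thus, for fixed $R'$, the functions $\dist(\p_R,\psi)$ are bounded
in $L^1(B_{R'})$, independently of $R$. For $R>R'$, Step~1, (H1) and (P) show
that $\dist(\p_R,\psi)+Tr^2/(2n)$ extends to a subharmonic function on
$B_{R'}$. Hence $\dist(\p_R,\psi)$ is bounded on $B_{R'/2}\sm\Sigma$,
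independently of $R>R'$. By (H2), some sequence $\p_{R_i}$ with $R_i\to\infty$
converges on $\R^n\sm\Sigma$ to a harmonic map $\p$. This map is locally
asymptotic to $\psi$, takes $x_0$ to $o$, and satisfies~\eqref{eq:grad}. It
satisfies~\eqref{eq:growth} by Fatou's lemma.

If the data are invariant under a closed subgroup of $O(n)$, take for $M_k$
regular sublevel sets of an invariant smooth exhaustion function of
$\R^n\sm\Sigma$. By the uniqueness in (H3), the maps $h_{k,q}$ are then
invariant, and so are all the limits.
\qed

\medskip

We close with two examples on the sharpness of the conditions at infinity. In
both, $\X$ is arbitrary, $\gamma$ is a geodesic, and
$b(p)=\lim_{t\to\infty}\bigl(\dist(p,\gamma(t))-t\bigr)$ is its Busemann
function. It is $1$-Lipschitz and satisfies $b(\gamma(t))=-t$. By (H1),
$b\circ\p$ is subharmonic whenever $\p$ is harmonic.

\begin{ex}
The integral condition on $f$ in part (b) of the Main Theorem cannot be
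weakened. Let $f\geq0$ be continuous with $\int_0^\infty tf(t)\,dt=\infty$.
Choose a smooth function $0\leq f_0\leq f$ which vanishes near $0$ and has the
same property, and let $w$ be the smooth radial solution of $\Delta w=f_0(r)$
with $w(0)=0$. Then $w\to\infty$ at infinity. The map $\psi=\gamma\circ(G+w)$
on $\R^n\sm\{0\}$ has $\norm{\tau(\psi)}\leq f(r)$. Suppose a harmonic map $\p$
were at bounded distance from $\psi$. Then $b\circ\p+G=-w+O(1)$ would extend to
a subharmonic function on $\R^n$ tending to $-\infty$ at infinity, contrary to
the maximum principle.
\end{ex}

\begin{ex}
Let $-\Delta u=\mu$ on $\R^n$, with $\mu\geq0$ carried by $\Sigma$, and let $\p$
be any harmonic map locally asymptotic to $\gamma\circ u$. Then $b\circ\p+u$
extends subharmonically to $\R^n$, so its spherical means are nondecreasing.
Consequently there are constants $c>0$ and $c'$ such that, for $t\geq1$,
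\[
  \avg_{\D B_t}\dist(\p,\gamma(0))\geq\avg_{\D B_t}\,b\circ\p
  \geq c\int_1^t\mu(B_s)\,s^{1-n}\,ds-c'.
\]
Sublinear growth therefore forces $\mu(B_t)=o(t^{n-1})$, so the exponent $1-n$
in the hypothesis of Theorem~\ref{thm:growth} is optimal for that conclusion.
If $\mu(B_t)$ is comparable to $t^{n-2+\alpha}$ for large $t$, where
$0\leq\alpha<1$, this lower bound has the same order as the upper
bound~\eqref{eq:growth}.
\end{ex}

\end{document}
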